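\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large\bf The Limits of Flexibility of Factor Copula Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Abstract}
\end{center}

We determine whether factor copula models can approximate every dependence structure when the number of latent factors, their distributions and the signs of their effects are all unrestricted. For linear factor models and infinitely divisible vectors the answer is negative: their copulas form a nowhere dense set in every dimension $d\geq2$. The obstruction is explicit and involves only the lower and upper joint tails. If the factors may interact, but still act monotonically, the answer depends on the dimension. Every bivariate distribution is exactly a monotone function of two independent factors, whereas for $d\geq3$ the attainable copulas are again nowhere dense. For infinitely divisible vectors, we also prove a universal polynomial lower bound on joint tail probabilities. We deduce that such vectors approximate all contingency tables of a given format if and only if at most one variable has more than two levels.

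\section{Introduction}\label{sec:intro}

Latent factors are among the most common tools for modeling dependence in environmental science and finance. Independent sources of randomness are shared among the observed variables, each source pushes each variable up or down, and the margins are modeled separately. The resulting factor copulas are interpretable and easy to simulate. When such a model fits poorly, the usual remedy is to add factors or to change their distributions. It is therefore important to know whether this remedy can always succeed.

In the copula literature, linear factor models were developed by Oh and Patton (2017), and nonlinear ones by Krupskii and Joe (2013). In spatial statistics, Krupskii et al.\ (2018) added a common factor to a Gaussian field, and Huser and Wadsworth (2019) combined independent components to bridge asymptotic dependence and independence. L\'evy processes and L\'evy-driven fields are the limiting case with infinitely many small factors, and their finite-dimensional laws are infinitely divisible (ID). Kallsen and Tankov (2006) pointed out that it is unclear which copulas can join given ID margins into an ID law. To our knowledge, even the weakest form of the problem has remained open: if the margins are free and an arbitrarily small error is allowed, can every copula be obtained from an ID vector, or from a linear factor model?

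Several other families are known to be dense among all copulas, including shuffles of the comonotone copula (Mikusi\'nski et al., 1992) and simplified vines (Mroz et al., 2021). Recently, Nag et al.\ (2026) gave approximation results for the factor term of a neural spatial model, in which the factor need not act monotonically. On the negative side, factors that only have increasing effects produce associated vectors (Harris, 1960; Esary et al., 1967). Kahn (2022) showed that they do not produce all associated vectors, and Gladkov (2024) showed that this persists after taking limits. These restrictions disappear, however, once effects of both signs are allowed.

In this paper, we settle the approximation problem for linear, infinitely divisible, additive and monotone factor models, with arbitrary signs and in every dimension. The proofs borrow ideas from several fields. Our representation of bivariate laws combines the sequence-pair packing of Murata et al.\ (1996) with the factorization of Lozanovskii (1969) and Csisz\'ar et al.\ (1990); it is related to area-universal rectangular layouts (Eppstein et al., 2012). The obstruction for additive models is a cancellation condition of the kind used in conjoint measurement (Krantz et al., 1971). The obstruction for monotone models adapts the spiral inflation argument of Wolfe et al.\ (2019).

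In \S\ref{sec:model}, we define the model classes, state their approximation properties and illustrate the main obstruction. In \S\ref{sec:id}, we give sharper results for ID vectors. We discuss consequences and remaining questions in \S\ref{sec:discussion}. All proofs are in the Appendix.

\section{Modeling}\label{sec:model}

\subsection{Model construction}

Let $\mathcal C_d$ be the set of $d$-dimensional copulas with the uniform distance, and let a bar denote closure. We identify a copula with its probability measure. Uniform convergence of copulas implies convergence of the probabilities of all boxes.

A pair $(Z_1,Z_2)$ is positively quadrant dependent (PQD) if
\[
\pr(Z_1\leq x,Z_2\leq y)\geq\pr(Z_1\leq x)\pr(Z_2\leq y),\qquad x,y\in\R,
\]
and negatively quadrant dependent (NQD) if $(Z_1,-Z_2)$ is PQD. We consider the copulas of four kinds of random vectors $X=(X_1,\ldots,X_d)$ with continuous margins. In each case $K$ is arbitrary, and $S_1,\ldots,S_K$ are independent real variables with arbitrary distributions.
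\begin{enumerate}
\item[(i)] \emph{Linear factor models}, $\mathcal L_d$. Here $X=\sum_{k=1}^K a_kS_k$ with $a_k\in\R^d$.
\item[(ii)] \emph{Infinitely divisible models}, $\mathcal I_d$. Here $X$ is ID.
\item[(iii)] \emph{Additive models}, $\mathcal A_d$. Here $X$ is a sum of $K$ independent random vectors, and every bivariate margin of every summand is PQD or NQD.
\item[(iv)] \emph{Monotone factor models}, $\mathcal M_d$. Here $X_i=f_i(S_1,\ldots,S_K)$, where $f_i$ is Borel and, for each $k$, is either non-decreasing or non-increasing in its $k$-th argument. The direction may depend on $i$ and $k$.
\end{enumerate}
Clearly $\mathcal L_d\subset\mathcal M_d$, and Lemma~\ref{lem:split} shows that $\mathcal L_d\cup\mathcal I_d\subset\mathcal A_d$. The summands in (iii) may have Gaussian or extreme-value copulas with any margins. Taking logarithms, we see that $\mathcal A_d$ also covers products of positive components of this kind.

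\subsection{Approximation properties}

Table~\ref{tab:summary} summarizes our answers. Only one class is universal, and it is so in the strongest sense.

\begin{table}[h]
\centering
\caption{Size of each model class within $\mathcal C_d$.}\label{tab:summary}
\vspace{4pt}
\begin{tabular}{l||l|l}
 & $d=2$ & $d\geq3$\\ \hline\hline
Linear, ID or additive & nowhere dense & nowhere dense\\ \hline
Monotone & all copulas, with two factors & nowhere dense\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:rep}
Let $S,T$ be independent and uniform on $(0,1)$. Every probability distribution on $\R^2$ is the law of $(f(S,T),g(S,T))$ for some $f,g:(0,1)^2\to\R$, where $f$ is non-decreasing in both arguments, and $g$ is non-decreasing in the first and non-increasing in the second. In particular, $\mathcal M_2=\mathcal C_2$.
\end{theorem}

The interaction between the two factors cannot be replaced by any number of additive terms. For $0<\delta<1/2$, divide $[0,1]$ into consecutive intervals $A_1,\ldots,A_9$, where $A_5=(\delta,1-\delta]$ and the other eight have length $\delta/4$. Define the permutation
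\begin{equation}\label{eq:sigma}
(\sigma(1),\ldots,\sigma(9))=(3,4,2,1,5,9,8,6,7).
\end{equation}

\begin{theorem}\label{thm:add}
No copula that puts all its mass on $\bigcup_{i=1}^9A_i\times A_{\sigma(i)}$ belongs to $\overline{\mathcal A}_2$.
\end{theorem}

The copula is arbitrary on $A_5\times A_5$, so the obstruction comes from the two joint tails alone. In dimension three, monotonicity is restrictive even without additivity. For $0<\delta\leq1$, let $B_1,B_2,B_3$ be the consecutive thirds of $[0,\delta]$, and put
\[
\Omega_\delta=(B_1\times B_2\times B_3)\cup(B_3\times B_1\times B_2)\cup(B_2\times B_3\times B_1)\cup(\delta,1]^3 .
\]
There are copulas with all their mass on $\Omega_\delta$, for instance one that is uniform on each of the four cubes.

\begin{theorem}\label{thm:mon}
Every copula in $\overline{\mathcal M}_3$ gives mass at least $\delta^4/500$ to the complement of $\Omega_\delta$.
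\end{theorem}

\begin{corollary}\label{cor:nowhere}
The classes $\mathcal L_d$, $\mathcal I_d$ and $\mathcal A_d$ are nowhere dense in $\mathcal C_d$ for $d\geq2$. The class $\mathcal M_d$ is nowhere dense for $d\geq3$.
\end{corollary}

See Appendices~\ref{app:rep}--\ref{app:cor} for the proofs.

\subsection{Illustration}

We explain why the pattern \eqref{eq:sigma} defeats additive models. Such a model can be written as $X=P+N$, where $P$ is PQD and $N$ is NQD. The empty quadrants of the pattern force each separation between cells to be decided by $P$ alone or by $N$ alone. As a result, there must be values $p_1,\ldots,p_4$ of $P_1$ and $n_1,\ldots,n_4$ of $N_1$ whose sums fall, on the uniform scale, in the intervals $A_i$ with the following indices:
\begin{equation}\label{eq:grid}
\begin{array}{c|cccc}
 & n_1&n_2&n_3&n_4\\ \hline
p_1&1&1&3&4\\
p_2&2&2&3&4\\
p_3&6&7&8&8\\
p_4&6&7&9&9
\end{array}
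\end{equation}
This array is monotone in both directions, so it poses no difficulty for Theorem~\ref{thm:rep}. For sums, however, its four $2\times2$ blocks require
\begin{equation}\label{eq:cancel}
\begin{aligned}
p_1+n_2&<p_2+n_1, & p_2+n_3&<p_1+n_4,\\
p_4+n_1&<p_3+n_2, & p_3+n_4&<p_4+n_3.
\end{aligned}
\end{equation}
The left-hand sides and the right-hand sides have the same total, so \eqref{eq:cancel} is impossible.

\section{Infinitely divisible models}\label{sec:id}

\subsection{Joint tails}

Infinite divisibility imposes a further restriction: two variables with tails on both sides cannot avoid being extreme together.

\begin{theorem}\label{thm:corner}
There is an absolute constant $\kappa$ with the following property. Let $(X_1,X_2)$ be ID, let $a_i\leq b_i$, and suppose that $\pr(X_i\leq a_i)\geq u$ and $\pr(X_i>b_i)\geq u$ for $i=1,2$ and some $u>0$. Then
\[
\pr\{X_1\notin(a_1,b_1],\ X_2\notin(a_2,b_2]\}\geq u^\kappa .
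\]
\end{theorem}

In particular, if the margins are continuous and the coefficients of tail dependence of Ledford and Tawn (1996) exist in all four quadrants, then the largest is at least $1/\kappa$.

Our proof gives $\kappa=5\times10^4$, which we have not tried to optimize. The value $2$ suggested by independence is not valid. To see this, let
\[
X=(N_1-N_2)(4,1)+(N_3-N_4)(-1,4),
\]
with independent Poisson$(\lambda)$ variables $N_k$, and take $b_i=-a_i=7/2$. Each of the four tails has probability at least $\lambda e^{-4\lambda}$, but a joint exceedance needs three jumps. Letting $\lambda\to0$ shows that $\kappa\geq3$.

The theorem has no analogue for linear factor models. If $S_1,S_2$ are independent random signs, exactly one coordinate of $(S_1+S_2,S_1-S_2)$ is non-zero.

\subsection{Finite resolution}

A table of format $m_1\times\cdots\times m_d$, with all $m_i\geq2$, is a probability distribution on $\prod_i\{1,\ldots,m_i\}$. A random vector generates such a table when its $i$-th coordinate is cut at $m_i-1$ non-decreasing thresholds. The next result identifies exactly the resolution at which infinite divisibility becomes visible.

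\begin{theorem}\label{thm:table}
The tables generated by ID vectors are dense among all tables of format $m_1\times\cdots\times m_d$ if and only if at most one $m_i$ exceeds $2$.
\end{theorem}

See Appendices~\ref{app:corner} and~\ref{app:table} for the proofs.

\section{Discussion}\label{sec:discussion}

We have shown that adding factors cannot always remove the misspecification of a linear, additive or infinitely divisible model. The copulas in Theorems~\ref{thm:add} and~\ref{thm:mon} are chosen for ease of proof. However, the copulas that cannot be approximated form a dense open set, so they include copulas with positive densities and copulas arbitrarily close to any fitted model. Theorem~\ref{thm:rep} shows that, for two variables, additivity is the cause of the failure. With three or more variables, a universal model built on independent factors must allow non-monotone effects.

Our results settle the approximation problem, but they do not give an intrinsic description of the closures. Nor do they describe which copulas are compatible with prescribed ID margins. The optimal exponent in Theorem~\ref{thm:corner}, and the analogue of Theorem~\ref{thm:table} for linear factor models, also remain to be found.

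\appendix

\section{Basic model properties}

\subsection{Splitting into positive and negative parts}

The ID case of the following lemma goes back to Resnick (1988).

\begin{lemma}\label{lem:split}
Linear factor models and ID vectors are additive models. For every additive model, $(X_1,X_2)$ has the law of $P+N$, where $P$ and $N$ are independent, $P$ is PQD and $N$ is NQD. If $X$ is ID, then $P$ and $N$ can be taken ID.
\end{lemma}

\begin{proof}
Let $Y,Z$ be independent PQD pairs, and let $Y^\perp,Z^\perp$ be independent pairs with the same margins and independent coordinates. Conditioning on one summand at a time gives
\[
\pr(Y+Z\leq x)\geq\pr(Y^\perp+Z\leq x)\geq\pr(Y^\perp+Z^\perp\leq x),\qquad x\in\R^2 .
\]
So the PQD property is preserved by independent sums. It is also preserved by weak limits, and the same holds for NQD. Collecting the PQD summands in $P$ and the others in $N$ gives the decomposition.

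A pair $(aS,bS)$ is PQD if $ab\geq0$ and NQD otherwise, which covers linear models. An ID vector is the sum of a Gaussian vector and of finitely many independent ID vectors with no Gaussian part, each having its L\'evy measure in one closed orthant. Gaussian pairs are PQD or NQD according to the sign of their correlation. Each remaining term is a weak limit of vectors $b+\sum_kv_kN_k$, with independent Poisson variables $N_k$ and all $v_k$ in that orthant. Hence its bivariate margins are PQD or NQD.
\end{proof}

Let $P',N'$ be independent copies of $P,N$. Let $E,F\subset\R$ be half-lines, open or closed. If they point in the same direction, conditioning on $N$ gives
\begin{equation}\label{eq:same}
\pr(P_1'+N_1\in E,\ P_2+N_2\in F)\leq\pr(X_1\in E,\ X_2\in F).
\end{equation}
If they point in opposite directions, conditioning on $P$ gives
\begin{equation}\label{eq:opp}
\pr(P_1+N_1'\in E,\ P_2+N_2\in F)\leq\pr(X_1\in E,\ X_2\in F).
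\end{equation}

\subsection{Compactness of monotone functions}

We use the following form of Helly's selection theorem.

\begin{lemma}\label{lem:helly}
A uniformly bounded sequence of functions on $(0,1)^2$ that are non-decreasing in both arguments has a subsequence converging almost everywhere to such a function.
\end{lemma}

\begin{proof}
Pass to a subsequence that converges at all rational points, and let $f$ be its pointwise upper limit, which is monotone. On each line $s-t=c$, the function $f$ has at most countably many discontinuities. At any other point of the line, monotonicity shows that $f$ is continuous in both variables, and comparison with nearby rational points shows that the subsequence converges. Fubini's theorem completes the proof.
\end{proof}

\section{Proofs of the approximation properties}

\subsection{Proof of Theorem~\ref{thm:rep}}\label{app:rep}

We first consider a law with masses $\pi_k>0$ at points $(x_k,y_k)$, $k=1,\ldots,K$, with no ties in either coordinate. Write $k\prec l$ if $x_k<x_l$ and $y_k<y_l$. Write $k\lhd l$ if $x_k<x_l$ and $y_k>y_l$. Both relations are transitive, and any two distinct indices are comparable under exactly one of them. We call a set of indices increasing if it is totally ordered by $\prec$, and decreasing if it is totally ordered by $\lhd$. An increasing set and a decreasing set share at most one index. For a vector $w$, put $w(c)=\sum_{k\in c}w_k$.

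Let $w$ maximize $\sum_k\pi_k\log w_k$ over positive vectors with $w(c)\leq1$ for all increasing sets $c$. The Kuhn--Tucker conditions provide $\lambda_c\geq0$, vanishing unless $w(c)=1$, such that
\[
h_k:=\pi_k/w_k=\sum_{c\ni k}\lambda_c .
\]
Multiplying by $w_k$ and summing over $k$ gives $\sum_c\lambda_c=1$. Hence $h(e)=\sum_c\lambda_c|c\cap e|\leq1$ for every decreasing set $e$.

Let $\alpha_k$ be the largest value of $w(c)$ over increasing sets whose elements all satisfy $j\prec k$. Let $\beta_k$ be the largest value of $h(e)$ over decreasing sets whose elements all satisfy $j\lhd k$. The empty set is allowed in both cases. The rectangles
\[
R_k=(\alpha_k,\alpha_k+w_k)\times(\beta_k,\beta_k+h_k)
\]
lie in the unit square and have areas $\pi_k$. By transitivity,
\begin{equation}\label{eq:pack}
k\prec l\ \Rightarrow\ \alpha_k+w_k\leq\alpha_l,\qquad k\lhd l\ \Rightarrow\ \beta_k+h_k\leq\beta_l .
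\end{equation}
So the rectangles are disjoint, and they cover the square up to a null set.

Let $(s,t)\in R_k$ and $(s',t')\in R_l$, with $k\neq l$ and $s\leq s'$. By \eqref{eq:pack}, $l\prec k$ is impossible. If $t\leq t'$, then $l\lhd k$ is also impossible, so $x_k<x_l$. If $t\geq t'$, then $k\lhd l$ is impossible, so $y_k<y_l$. It follows that
\begin{align*}
f(s,t)&=\max\{x_k: R_k\text{ meets }(0,s]\times(0,t]\},\\
g(s,t)&=\max\{y_k: R_k\text{ meets }(0,s]\times[t,1)\}
\end{align*}
satisfy $(f,g)=(x_k,y_k)$ on $R_k$. These functions have the required monotonicity, which proves the finite case.

For a general law, apply an increasing homeomorphism to each coordinate so that the law lives on $(0,1)^2$. Approximate it weakly by finite laws on $(0,1)^2$ without ties, represented by $(f_n,g_n)$. By Lemma~\ref{lem:helly}, applied to $f_n(s,t)$ and $g_n(s,1-t)$, a subsequence converges almost everywhere to a pair $(f,g)$ with the same monotonicity. This pair has the desired law. If $f$ or $g$ took the value $0$ or $1$ at some point, it would do so on a rectangle of positive area, which is impossible. We may therefore undo the homeomorphism. \qed

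\subsection{Proof of Theorem~\ref{thm:add}}\label{app:add}

Suppose that additive models have copulas $C_n\to C$, where $C$ is as in the theorem. Write the $n$-th model as $X=P+N$ by Lemma~\ref{lem:split}, with marginal distribution functions $F_1,F_2$. Define $I,J$ by $F_1(X_1)\in A_I$ and $F_2(X_2)\in A_J$. Then $\pr\{J\neq\sigma(I)\}\to0$.

Let $Q_P,Q_N$ be the quantile functions of $P_1,N_1$. Let $I_n(s,t)$ be the index of the interval that contains $F_1\{Q_P(s)+Q_N(t)\}$. This function is non-decreasing in both arguments, and $\{I_n=i\}$ has area $|A_i|$. By Lemma~\ref{lem:helly}, we may assume that $I_n\to I_\infty$ almost everywhere, where $I_\infty$ has the same two properties. We call a line with fixed $s$ a row, and a line with fixed $t$ a column.

\emph{Step 1: forbidden pairs.} Let $S,S',T,T'$ be independent and uniform. By \eqref{eq:same},
\[
\pr\{I_n(S',T)\leq2,\ I_n(S,T)\in\{3,4\}\}\leq\pr(I\leq2,J\leq2)+\pr\{J\neq\sigma(I)\},
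\]
because $\sigma(3),\sigma(4)\leq2$. The right-hand side tends to zero, since $\sigma(1),\sigma(2)>2$. Thus, in almost every column, the sets $\{I_\infty\leq2\}$ and $\{I_\infty\in\{3,4\}\}$ do not both have positive length. The same argument, with \eqref{eq:same} for columns and \eqref{eq:opp} for rows, excludes all of the following pairs.
\begin{center}
\begin{tabular}{l|l|l}
Line & Values that cannot coexist & Quadrant with no mass under $C$\\ \hline
column & $\{1,2\}$ and $\{3,4\}$ & $I\leq2,\ J\leq2$\\
column & $3$ and $4$ & $I\leq3,\ J\leq1$\\
column & $\{8,9\}$ and $\{6,7\}$ & $I\geq8,\ J\geq8$\\
column & $7$ and $6$ & $I\geq7,\ J\geq9$\\
row & $\{1,\ldots,4\}$ and $\{5,\ldots,9\}$ & $I\leq4,\ J\geq5$\\
row & $\{1,\ldots,5\}$ and $\{6,\ldots,9\}$ & $I\leq5,\ J\geq6$\\
row & $1$ and $2$ & $I\leq1,\ J\geq4$\\
row & $9$ and $8$ & $I\geq9,\ J\leq6$
\end{tabular}
\end{center}
In each case, the first set of values satisfies the condition on $I$, and the image under $\sigma$ of the second set satisfies the condition on $J$.

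\emph{Step 2: the limit is determined.} All statements here hold up to null sets. By the first two row constraints, $\{I_\infty\leq4\}$ and $\{I_\infty\geq6\}$ are unions of rows. By monotonicity and their areas, they are the strips $\{s<\delta\}$ and $\{s>1-\delta\}$.

In the first strip, each column takes its values in only one of $\{1,2\}$, $\{3\}$ and $\{4\}$. By monotonicity and the areas, these cases occur for $t$ in $(0,1/2)$, $(1/2,3/4)$ and $(3/4,1)$, respectively. In $(0,\delta)\times(0,1/2)$, each row is constant. So the value there is $1$ for $s<\delta/2$ and $2$ for $s>\delta/2$.

Likewise, in the second strip, the value is $6$ for $t<1/4$ and $7$ for $1/4<t<1/2$. For $t>1/2$, it is $8$ when $s<1-\delta/2$ and $9$ otherwise.

\emph{Step 3: cancellation.} Choose $s_1,\ldots,s_4$ in $(0,\delta/2)$, $(\delta/2,\delta)$, $(1-\delta,1-\delta/2)$ and $(1-\delta/2,1)$, respectively, and choose $t_j\in((j-1)/4,j/4)$. For almost every choice, $I_n(s_i,t_j)$ converges to the $(i,j)$ entry of \eqref{eq:grid} for all $i,j$. Being an integer, it equals that entry for large $n$. The numbers $p_i=Q_P(s_i)$ and $n_j=Q_N(t_j)$ then satisfy \eqref{eq:cancel}, which is impossible. \qed

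\subsection{Proof of Theorem~\ref{thm:mon}}\label{app:mon}

Since $\Omega_\delta$ is a finite union of boxes, it suffices to treat a monotone factor model. Put $U_i=F_i(X_i)$ and $\varepsilon=\pr(U\notin\Omega_\delta)$. Indices $i\in\{1,2,3\}$ are read cyclically.

We group the factors into four independent blocks. Block $c$ contains those that act in the same direction on all three coordinates. Block $i$ contains those that act in one direction on $U_i$ and $U_{i+1}$ and in the opposite direction on $U_{i+2}$. Every factor falls in exactly one block.

A value $Y$ of the factor vector has type $\tau(Y)=i$ if $(U_i,U_{i+1},U_{i+2})\in B_1\times B_2\times B_3$. It has type $\infty$ if $U\in(\delta,1]^3$, and it is exceptional if $U\notin\Omega_\delta$. Since the margins are uniform,
\[
\pr(\tau=i)\geq\delta/3-\varepsilon,\qquad\pr(\tau\in\{1,2,3\})\geq\delta-\varepsilon .
\]

Let $\tilde Y$ be obtained from $Y$ by resampling some blocks independently. Harris's inequality states that two events which are increasing in a family of independent real variables are non-negatively correlated. We apply it conditionally on the blocks that are kept, reversing the signs of factors where necessary, and obtain two rules.
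\begin{enumerate}
\item[(a)] If only blocks among $c$ and $i$ are resampled, then
\[
\pr\{\tau(Y)=i+1,\ \tau(\tilde Y)\in\{i,i+2\}\}\leq\pr(U_{i+1}\leq\delta/3,\ U_i\leq2\delta/3)\leq\varepsilon .
\]
Indeed, these blocks move $U_i$ and $U_{i+1}$ in the same direction, and the quadrant in the middle term does not meet $\Omega_\delta$, apart from null boundaries.
\item[(b)] If only blocks among $i+1$ and $i+2$ are resampled, then
\[
\pr\{\tau(Y)\in\{1,2,3\},\ \tau(\tilde Y)=\infty\}\leq\pr(U_i\leq\delta,\ U_{i+1}>\delta)\leq\varepsilon ,
\]
because these blocks move $U_i$ and $U_{i+1}$ in opposite directions.
\end{enumerate}

We now construct several copies of $Y$. Let $W^c$ share only block $c$ with $Y$, and let $W^i$ share only block $i+1$ with $Y$, all other blocks being drawn afresh. Then $W^c,W^1,W^2,W^3$ are independent. Let $H^c$ be $W^c$ with blocks $1$ and $2$ replaced by those of $Y$. Let $H^i$ be $W^i$ with block $i+2$ replaced by that of $Y$. Consider the event
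\[
E=\{\tau(W^c)\in\{1,2,3\},\ \tau(W^i)=i\text{ for }i=1,2,3\}.
\]
We discard the following sixteen events, each of probability at most $\varepsilon$:
\begin{itemize}
\item the five events that $Y$, $H^c$, $H^1$, $H^2$ or $H^3$ is exceptional;
\item the two events in (b) for the pairs $(W^c,H^c)$ and $(H^c,Y)$;
\item for each $i$, the events in (b) and in (a), the latter with index $i+2$, for the pair $(W^i,H^i)$;
\item for each $i$, the event in (a) for the pair $(Y,H^i)$, which differ only in blocks $c$ and $i$.
\end{itemize}
On what remains of $E$, the first two items give $\tau(Y)\in\{1,2,3\}$. The first and third give $\tau(H^i)=i$ for every $i$. The fourth then gives $\tau(Y)\neq i+1$ for every $i$, a contradiction. Hence $\pr(E)\leq16\varepsilon$.

If $\varepsilon<\delta^4/500$, then
\[
\pr(E)\geq(\delta/3-\varepsilon)^3(\delta-\varepsilon)>0.036\,\delta^4>16\varepsilon .
\]
So $\varepsilon\geq\delta^4/500$. \qed

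\subsection{Proof of Corollary~\ref{cor:nowhere}}\label{app:cor}

Let $V$ have law $C\in\mathcal C_d$, and let $V',V''$ have uniform margins. With operations applied coordinatewise, let $C_\delta$ be the mixture of the laws of $\delta V'$, $\delta+(1-2\delta)V$ and $1-\delta+\delta V''$, with weights $\delta$, $1-2\delta$ and $\delta$. This is a copula, and $C_\delta\to C$ as $\delta\to0$.

We can choose $V',V''$ so that the first two coordinates of $C_\delta$ follow the pattern \eqref{eq:sigma}. Each model class is closed under taking margins, so $C_\delta\notin\overline{\mathcal A}_d$ by Theorem~\ref{thm:add}. For $d\geq3$, we can instead choose $V'$ so that the first three coordinates of $C_\delta$ lie in $\Omega_\delta$. Then $C_\delta\notin\overline{\mathcal M}_d$ by Theorem~\ref{thm:mon}. Thus these closures have empty interior, and Lemma~\ref{lem:split} covers $\mathcal L_d$ and $\mathcal I_d$. \qed

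\subsection{Proof of Theorem~\ref{thm:corner}}\label{app:corner}

We first show that the tail of a symmetric ID variable cannot stop abruptly.

\begin{lemma}\label{lem:tail}
If $D$ is a symmetric ID variable, $\ell>0$ and $\pr(|D|\geq\ell)\geq q>0$, then $\pr(|D|>3\ell)\geq(q/4)^{6913}$.
\end{lemma}

\begin{proof}
We may take $\ell=1$. Let $\nu$ be the L\'evy measure, and let $r$ be the probability that $D$ has a jump of absolute size greater than $3$. Given everything else, the first such jump has a random sign, and one of the two signs makes $|D|>3$. So $\pr(|D|>3)\geq r/2$, and we may assume that $r<q/2$.

Let $D_0$ be $D$ without these jumps. Then $\pr(|D_0|\geq1)\geq q/2$ and $\pr(|D|>3)\geq\pr(|D_0|>3)/2$. The cumulant function of $D_0$ is
\[
\psi(\theta)=v\theta^2/2+\int_{|y|\leq3}\{\cosh(\theta y)-1\}\,\nu(\mathrm dy),
\]
where $v$ is the Gaussian variance. It is a non-zero power series in $\theta^2$ with non-negative coefficients. For $\theta>0$, we therefore have
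\[
\psi(\theta)\geq48^2\psi(\theta/48),\qquad\psi(\theta)\leq\theta\psi'(\theta)/2,\qquad\psi''(\theta)\leq(3+1/\theta)\psi'(\theta),
\]
where the last bound uses $\coth z\leq1+1/z$.

Put $\Lambda=\log(4/q)>1$. Chernoff's bound gives $\theta-\psi(\theta)\leq\Lambda$ for all $\theta>0$, and hence $48\theta-\psi(\theta)\leq48^2\Lambda$. Let $\theta$ be the smallest positive number for which $x=\psi'(\theta)$ satisfies both $x\geq48$ and $\theta x\geq16$. Either $\theta x=16$, or $x=48$ and $\theta x/2\leq\theta x-\psi(\theta)\leq48^2\Lambda$. In both cases $\theta x\leq2\cdot48^2\Lambda$.

Under the law tilted by $e^{\theta D_0-\psi(\theta)}$, the variable $D_0$ has mean $x$ and variance at most $(3+1/\theta)x\leq x^2/8$. By Chebyshev's inequality, it lies in $[x/2,3x/2]$ with tilted probability at least $1/2$. As $\psi\geq0$ and $x/2>3$,
\[
\pr(D_0>3)\geq\tfrac12e^{-3\theta x/2}\geq\tfrac12(q/4)^{6912},
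\]
and the lemma follows.
\end{proof}

Now let $\varepsilon$ be the probability in Theorem~\ref{thm:corner}, and note that $u\leq1/2$. Write $X=P+N$ as in Lemma~\ref{lem:split}, with $P$ and $N$ both ID. Choose $p^-\leq p^+$ such that
\[
\pr(P_1<p^-)\leq u/3\leq\pr(P_1\leq p^-),\qquad\pr(P_1>p^+)\leq u/3\leq\pr(P_1\geq p^+),
\]
and define $n^-\leq n^+$ in the same way from $N_1$.

The event $\{X_2>b_2,\,N_1\geq n^-\}$ has probability at least $2u/3$ and is independent of $P'$. If it occurs and $P_1'>b_1-n^-$, then $P_1'+N_1>b_1$. By \eqref{eq:same},
\[
(2u/3)\,\pr(P_1>b_1-n^-)\leq\pr(X_1>b_1,X_2>b_2).
\]
Similarly, $(2u/3)\,\pr(P_1\leq a_1-n^+)\leq\pr(X_1\leq a_1,X_2\leq a_2)$. Using \eqref{eq:opp} in the same way for the other two corners, we obtain
\begin{equation}\label{eq:confine}
\begin{aligned}
\pr\{P_1\notin(a_1-n^+,\,b_1-n^-]\}&\leq3\varepsilon/(2u),\\
\pr\{N_1\notin(a_1-p^+,\,b_1-p^-]\}&\leq3\varepsilon/(2u).
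\end{aligned}
\end{equation}

We have $b_1<p^++n^+$ and $a_1\geq p^-+n^-$, since otherwise one tail of $X_1$ would have probability at most $2u/3$. Put $\ell=\max(p^+-p^-,\,n^+-n^-)$. Then $b_1-a_1<2\ell$, so $\ell>0$ and both intervals in \eqref{eq:confine} are shorter than $3\ell$.

Let $D=P_1-P_1'$ if $\ell=p^+-p^-$, and $D=N_1-N_1'$ otherwise. This variable is symmetric and ID, and
\[
\pr(|D|\geq\ell)\geq2u^2/9,\qquad\pr(|D|>3\ell)\leq3\varepsilon/u .
\]
Lemma~\ref{lem:tail} gives $\varepsilon\geq(u/3)(u^2/18)^{6913}$. Since $u\leq1/2$, we have $1/3\geq u^2$ and $1/18\geq u^5$, so $\varepsilon\geq u^{50000}$. \qed

\subsection{Proof of Theorem~\ref{thm:table}}\label{app:table}

Suppose that $m_1,m_2\geq3$. Take a table whose first two indices equal $(1,2)$, $(3,2)$, $(2,1)$ and $(2,3)$ with probability $1/4$ each. Apply Theorem~\ref{thm:corner} with $u=1/5$, taking $a_i,b_i$ to be the first two thresholds of coordinate $i$. Every sufficiently close table generated by an ID vector then gives mass at least $5^{-\kappa}$ to the cells where neither of these indices equals $2$. The target table gives them no mass, so it cannot be approximated.

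Conversely, suppose that $m_2=\cdots=m_d=2$. We use factors on widely separated scales, so that the first active factor decides the cell, as in a decision list (Rivest, 1987). List the cells of positive probability $\pi_1,\ldots,\pi_K$ in non-decreasing order of their first index. Let $v_k\in\{-1,1\}^d$ have first coordinate $-1$. For $j\geq2$, let its $j$-th coordinate be $-1$ or $1$ according as the $j$-th index of cell $k$ is $1$ or $2$.

Let $N_1,\ldots,N_{K-1}$ be independent Poisson variables with
\[
\pr(N_k\geq1)=\pi_k/(\pi_k+\cdots+\pi_K),
\]
and put $N_K=1$. The first index $k^*$ with $N_{k^*}\geq1$ has distribution $\pi$. For $M>1$, the vector
\[
X=\sum_{k=1}^KM^{-k}N_kv_k
\]
is ID. As $M\to\infty$, with probability tending to one we have $\max_kN_k\leq M^{1/4}$. For large $M$, this implies that $X$ has the same signs as $v_{k^*}$ and that
\[
M^{-k^*-1/2}<-X_1<M^{-k^*+1/2}.
\]
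Cut $X_2,\ldots,X_d$ at zero. Cut $X_1$ at the points $-M^{-k_r-1/2}$, $r=1,\ldots,m_1-1$, where $k_r$ is the number of listed cells whose first index is at most $r$. Then $X$ falls in cell $k^*$ with probability tending to one, so the generated tables converge to the target. \qed

\end{document}
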